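# Algebraic theory of an electro-optic modulator with a quantized microwave field

Claude

*Autonomous unpublished manuscript*

The three-boson Hamiltonian of a multimode electro-optic modulator is treated without replacing the microwave operators by c-numbers. For equidistant modes with a square-root overlap function, the sideband spectrum is obtained in closed form for any number of optical photons and any microwave state. The su(2) (*restricted*) model of Miroshnichenko and Gleim is one invariant subspace of this model. The model is proved to be unique: no other mode spectrum or overlap function lets the light disentangle exactly from the microwave at every photon number. It is also proved that no modulator with finitely many modes has an exact revival in a coherent microwave field. The distance to the traditional (*unrestricted*) model is bounded explicitly.

## 1. Introduction

A classical phase modulator sends the fraction $J_\Delta(\mu)^2$ of the carrier power into the sideband with number $\Delta$. Here $J_\Delta$ is the Bessel function and

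$$\mu=\frac{4\gamma}{\omega}\sin\frac{\omega T}{2},\tag{1}$$

where $\gamma$ is the coupling, $\omega$ the detuning and $T$ the interaction time. The works [1, 2] extend this *unrestricted* model to quantum light. They assume infinitely many optical modes with equal couplings.

In the work [3], Miroshnichenko and Gleim proposed a *restricted* model with $2S+1$ modes. Their overlap function turns the optical operators into su(2) generators. They expressed the sidebands through Wigner $d$-functions, found revivals of the carrier, and recovered (1) as $S\to\infty$. This solution requires a classical microwave. With a quantized microwave their Hamiltonian is of Tavis–Cummings type [4]. The work [5] applies polynomially deformed algebras to that case in order to establish when the semiclassical approximation is valid, but its exactly solvable model is still the semiclassical one.

Related ladders occur in other fields. The uniform infinite ladder coupled to a quantized mode is solved in free-electron optics [6, 7], and it also describes cascaded Brillouin scattering [8]. Square-root couplings with a classical drive are known as Glauber–Fock lattices [9]. Commensurability of eigenvalues is the standard criterion for revivals in spin chains [10]. Finally, a uniform field couples only to the centre of mass of harmonically trapped particles. This is Kohn's theorem [11], and the work [12] uses it to diagonalize a many-particle cavity Hamiltonian. We borrow that separation in Section 3 and claim no novelty for it.

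Here the semiclassical approximation of [3, 5] is removed, and all modulators which keep exact revivals are determined. The main result, Theorem 1, is a converse to the centre-of-mass separation. It concerns one fixed device with arbitrary dispersion and overlaps. To our knowledge this theorem, Theorems 2 and 3, the sideband formula (11) and the bound (20) are new.

The paper is arranged as follows. Section 2 defines the Hamiltonian. Section 3 solves the square-root model, and Section 4 gives its counting rates. Section 5 proves uniqueness. Section 6 treats the passage to the unrestricted model.

## 2. The Hamiltonian with a quantized microwave mode

We number the optical modes from the lowest one, $k=0,1,\dots,K$, where $1\le K\le\infty$. Their frequencies $\omega_k$ are arbitrary. The microwave mode $b$ has the frequency $\tilde\Omega$. With $\hbar=1$, the three-boson Hamiltonian is

$$H=\sum_k\omega_ka_k^\dagger a_k+\tilde\Omega\, b^\dagger b+g\,(A^+b+A^-b^\dagger),\qquad A^+=(A^-)^\dagger=\sum_{k<K}f(k)\,a_{k+1}^\dagger a_k .\tag{2}$$

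Here $g>0$, and the overlap function satisfies $f(0)=1$ and $f(k)>0$ for $k<K$. The work [3] takes $K=2S$, equidistant modes and $f(k)^2\propto(k+1)(2S-k)$, and then replaces $b$ by a number.

The Hamiltonian conserves

$$N=\sum_ka_k^\dagger a_k,\qquad M=A_0+b^\dagger b,\qquad\text{where } A_0=\sum_kk\,a_k^\dagger a_k .$$

Every *sector* with given $N$ and $M$ has finite dimension, so the evolution is well defined for any $f$. We write $H=\omega_0N+\tilde\Omega M+Q$, where

$$Q=\sum_k\varepsilon_ka_k^\dagger a_k+g\,(A^+b+A^-b^\dagger),\qquad \varepsilon_k=\omega_k-\omega_0-k\tilde\Omega .\tag{3}$$

We also put $\Omega=\omega_1-\omega_0$ and $\omega=\varepsilon_1=\Omega-\tilde\Omega$.

Initially $N\ge1$ photons occupy the carrier mode $k=S$. The microwave is in an independent state with photon-number distribution $p_n$ and mean $\bar n$. Let $|\mathrm{in},n\rangle$ be the input with exactly $n$ microwave photons. Different $n$ belong to different sectors, so the optical occupations depend on the microwave state only through $p_n$. In particular, all photons are in the carrier at the time $T$ with the probability

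$$\mathcal P(T)=\sum_np_n\,\big|\langle \mathrm{in},n|e^{-iQT}|\mathrm{in},n\rangle\big|^2 .\tag{4}$$

A *revival* means that $\mathcal P(T)=1$ for some $T>0$. We call an eigenvalue of $Q$ *visible* if its eigenspace is not orthogonal to $|\mathrm{in},n\rangle$. By (4), a revival occurs exactly when, for each $n$ with $p_n>0$, the visible eigenvalues differ by integer multiples of $2\pi/T$.

## 3. The algebra of the collective operators and the evolution operator

We call the modulator *harmonic* if $K=\infty$ and

$$\omega_k=\omega_0+k\Omega,\qquad f(k)=\sqrt{k+1}.\tag{5}$$

This $f$ is the shape which the overlap function of [3] has near its lower edge.

The mode number of the $j$-th photon is now the level of an oscillator, with the lowering operator $c_j|k\rangle=\sqrt k\,|k-1\rangle$. On the $N$-photon space we have $A^-=\sum_jc_j$ and $A_0=\sum_jc_j^\dagger c_j$. Hence $[A^-,A^+]=N$, and $C=A^-/\sqrt N$ is a boson operator.

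The su(2) generators now involve both fields:

$$J_+=C^\dagger b,\qquad J_-=Cb^\dagger,\qquad J_0=\tfrac12(C^\dagger C-b^\dagger b).$$

The operator (3) becomes a sum of three commuting terms,

$$Q=\omega\,(A_0-C^\dagger C)+\frac\omega2\,(C^\dagger C+b^\dagger b)+\Big[\omega J_0+g\sqrt N\,(J_++J_-)\Big].\tag{6}$$

The bracket is $\Gamma$ times a spin component, where $\Gamma=\sqrt{\omega^2+4g^2N}$. The eigenvalues of $Q$ therefore have the form

$$\omega r+\frac{\omega+\Gamma}{2}\,n_++\frac{\omega-\Gamma}{2}\,n_-,\qquad r+n_++n_-=M,\tag{7}$$

with non-negative integers $r,n_\pm$. The largest one in a sector is $M(\omega+\Gamma)/2$.

At the time $T_N=2\pi/\Gamma$ the bracket generates a rotation through $2\pi$, which equals $(-1)^{C^\dagger C+b^\dagger b}$. Thus

$$e^{-iQT_N}=e^{-i\omega T_NA_0+i(\omega T_N/2-\pi)C^\dagger C}\ \otimes\ e^{-i(\omega T_N/2+\pi)b^\dagger b}.\tag{8}$$

The light and the microwave disentangle exactly, whatever their initial states. Formula (8) gives a revival in each of the following cases.

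- For $S=0$, at the time $T_N$, for every $N$ and $\omega$.
- For $N=1$, at the time $T_1$, for every $S$ and $\omega$, since then $C^\dagger C=A_0$.
- For $\omega=0$, at the time $2T_N$, for every optical input.

The restricted model is contained in (6). Take $N=1$, $M=2S$ and $k=S+\Delta$. The coupling between the modes $k$ and $k+1$ is

$$g\sqrt{k+1}\,\sqrt{M-k}=g\sqrt{(S+1+\Delta)(S-\Delta)} .$$

This is the overlap function of [3], with $g=2\gamma/(2S+1)$. The $d$-function amplitudes of [3] are thus the exact amplitudes of this one sector. The upper edge of the band, postulated in [3], arises here from the depletion of the microwave.

## 4. Counting rate of the sideband photons

In the detection model of [3], the relative counting rate is the sum of the fractions $P_k=\langle a_k^\dagger a_k\rangle/N$ weighted by the filter transmission. We calculate them for the harmonic modulator. They are the diagonal elements of the reduced state of one photon.

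The Heisenberg equations generated by $Q$ are linear:

$$i\dot c_j=\omega c_j+gb,\qquad i\dot b=g\sum_jc_j .$$

Their solution is

$$e^{i\omega T}c_1(T)=c_1+\frac{u-1}{N}\sum_jc_j-i\,e^{i\omega T/2}\,\frac{2g}{\Gamma}\sin\frac{\Gamma T}{2}\;b,\qquad u=e^{i\omega T/2}\Big(\cos\frac{\Gamma T}2-\frac{i\omega}{\Gamma}\sin\frac{\Gamma T}2\Big).\tag{9}$$

The squared moduli of the coefficients of $c_1$, of each other $c_j$, and of $b$ are

$$x=\Big|1+\frac{u-1}N\Big|^2,\qquad y=\frac{|u-1|^2}{N^2},\qquad z=\frac{4g^2}{\Gamma^2}\sin^2\frac{\Gamma T}2 .$$

They satisfy $x+(N-1)y+z=1$.

An oscillator in the level $m$ has the normally ordered characteristic function $L_m(\tau)$, where $L_m$ is the Laguerre polynomial and $\tau=|\xi|^2$ [13]. The input $|\mathrm{in},n\rangle$ is a product of such levels, so

$$\big\langle e^{\xi c_1^\dagger(T)}e^{-\xi^*c_1(T)}\big\rangle=L_S(x\tau)\,L_S(y\tau)^{N-1}L_n(z\tau).\tag{10}$$

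We use the expansion $\rho=\pi^{-1}\int d^2\xi\,\mathrm{Tr}[\rho D(\xi)]\,D(-\xi)$ in displacement operators, together with $\langle k|D(\xi)|k\rangle=e^{-\tau/2}L_k(\tau)$. Averaging over $n$, we obtain

$$P_k(T)=\int_0^\infty e^{-\tau}L_k(\tau)\,L_S(x\tau)\,L_S(y\tau)^{N-1}\,\Phi(z\tau)\,d\tau,\qquad \Phi(\tau)=\sum_np_nL_n(\tau).\tag{11}$$

The inequality $|L_m(\tau)|\le e^{\tau/2}$ justifies the interchange of the sum and the integral. For Fock, coherent and thermal microwaves, $\Phi$ equals $L_n(\tau)$, $J_0(2\sqrt{\bar n\tau})$ and $e^{-\bar n\tau}$ respectively. Formula (11) holds for all $N$, $S$, $\omega$ and $T$.

The term of (10) linear in $\tau$ gives the mean shift $\sum_k(k-S)P_k=z(\bar n-S)$. Since $z\le1/N$, the shift saturates.

Only the modes $k\le NS+n$ are ever populated. Hence a finite device which obeys (5) up to its last mode $K$ obeys (11) exactly if $NS+n\le K$ whenever $p_n>0$. Otherwise the error in total variation is at most the probability of $NS+n>K$.

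## 5. The modulators which have exact revivals

Now $\omega_k$, $f$ and $K$ are arbitrary. We call the modulator *harmonic up to the mode $n$* if $K\ge n$, $\omega_k=\omega_0+k\Omega$ for $k\le n$, and $f(k)=\sqrt{k+1}$ for $k<n$.

**Theorem 1.** *Let $S=0$. Suppose that $p_n>0$ for at least two values $n\ge1$, and let $n_{\max}\le\infty$ be the supremum of such values. If a revival occurs for a set of photon numbers $N$ of positive upper density, at times which may depend on $N$, then the modulator is harmonic up to the mode $n_{\max}$. Conversely, such a modulator has a revival for every $N$.*

The converse follows from (8), because the sectors $M\le n_{\max}$ involve only the modes $k\le n_{\max}$.

For the direct statement we use Hilbert's irreducibility theorem in the following form [14]. Let $F\in\mathbb Q[N,t]$ be irreducible and of degree at least two in $t$. Then the positive integers $N$ for which $F(N,t)$ has a rational root have density zero.

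**Lemma.** *Let $r(N)$ be real-analytic and algebraic for large real $N$. If it takes rational values on a set of integers of positive upper density, it is a rational function.*

*Proof.* Let $F(N,r(N))=0$ with $0\ne F\in\mathbb R[N,t]$. Expand the coefficients of $F$ in a basis of their span over $\mathbb Q$. Each component polynomial vanishes at the rational points $(N,r(N))$, so some nonzero polynomial over $\mathbb Q$ does. By Hilbert's theorem, infinitely many of these points lie on one of its factors of degree one in $t$. So $r$ agrees with a fixed rational function at infinitely many points. A nonzero analytic algebraic function has only finitely many zeros, so the agreement is identical. ∎

*Proof of Theorem 1.* If $K$ is finite, we append uncoupled modes with $f(k)=0$ for $k\ge K$. This does not change the dynamics. For $S=0$ the input with $n$ microwave photons lies in the sector $M=n$. We consider the values $M\ge1$ with $p_M>0$, and take $N\ge M$.

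*Step 1. Dependence on $N$.* A basis of the sector consists of the vectors $|\nu;n\rangle$ with $\sum_kk\nu_k+n=M$. Here $\nu=(\nu_1,\nu_2,\dots)$ lists the occupations of the modes $k\ge1$, and the other $N-|\nu|$ photons are in the mode $0$. The labels do not depend on $N$.

Only the matrix elements of the transition $0\leftrightarrow1$ depend on $N$, through the factor $\sqrt{N-|\nu|}$. Thus $Q$ is a real symmetric matrix with non-negative off-diagonal elements for all real $N\ge M$.

Conjugation by the diagonal matrix with elements $\sqrt{N(N-1)\cdots(N-|\nu|+1)}$ makes all elements of $Q$ polynomial in $N$. It does not change $\langle0;M|(\lambda-Q)^{-1}|0;M\rangle$, which is therefore rational in $\lambda$ and $N$. Let $q(\lambda,N)$ be its monic denominator in lowest terms. It divides the characteristic polynomial, so by Gauss's lemma its coefficients are polynomials in $N$.

For large $N$ no further cancellation occurs. The roots $\lambda_1<\dots<\lambda_d$ of $q$ are then exactly the visible eigenvalues. They are real and simple, hence analytic in $N$, and they are $O(\sqrt N)$.

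For large $N$ we have

$$Q=g\sqrt N\,X+Y+O(N^{-1/2}),\qquad X=a_1^\dagger b+b^\dagger a_1,\qquad Y=\sum_{k\ge1}\big[\varepsilon_ka_k^\dagger a_k+gf(k)(W_k+W_k^\dagger)\big],$$

where $W_k=a_{k+1}^\dagger a_kb$. The extreme eigenvalues $\pm M$ of $X$ are simple. Their eigenvectors are

$$\varphi_\pm=(2^MM!)^{-1/2}(a_1^\dagger\pm b^\dagger)^M|0;0\rangle .$$

Both overlap with $|0;M\rangle$, and $\langle\varphi_\pm|Y|\varphi_\pm\rangle=M\omega/2$. So $\lambda_1$ and $\lambda_d$ are the extreme eigenvalues of $Q$, and

$$\lambda_d=Mg\sqrt N+\tfrac12M\omega+o(1),\qquad \lambda_1=-Mg\sqrt N+\tfrac12M\omega+o(1).\tag{12}$$

*Step 2. A revival fixes the form of $\lambda_d$.* Choose one of the sectors, $M_1$, and let $G(N)=(\lambda_d-\lambda_1)/M_1$ in that sector. Then $G=2g\sqrt N+o(1)$.

In every sector considered, the ratios $r_i=(\lambda_d-\lambda_i)/G$ are rational numbers whenever $N$ gives a revival. By the Lemma they are rational functions of $N$.

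In the sector $M_1$, the symmetric function $\sum_{i<j}(\lambda_i-\lambda_j)^2$ is a polynomial in $N$. It equals $G^2\sum_{i<j}(r_i-r_j)^2$, so $G^2$ is a rational function. The $\lambda_i$ are integral over $\mathbb R[N]$, and a rational function integral over $\mathbb R[N]$ is a polynomial. Therefore

$$G^2=4g^2N+\kappa$$

with a constant $\kappa$.

For the same reason, $r_i^2G^2=(\lambda_d-\lambda_i)^2$ is a polynomial in every sector. Since $G^2$ has only a simple zero, $r_i$ has no poles. It is also bounded as $N\to\infty$, so it is constant.

The sum $\sum_i\lambda_i=d\,\lambda_d-G\sum_ir_i$ is a polynomial in $N$ of size $O(\sqrt N)$, so it is constant too. Thus $\lambda_d$ is an affine function of $G$ with constant coefficients. Comparison with (12) gives, for all large $N$,

$$\lambda_d=\tfrac12M\Big(\omega+\sqrt{4g^2N+\kappa}\Big),\tag{13}$$

with the same $\kappa$ in all the sectors considered.

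*Step 3. The leading eigenvector.* Let $\psi$ be the normalized eigenvector for $\lambda_d$. By the Perron–Frobenius theorem its components can be taken non-negative. By Step 1, $\psi=\varphi_++O(N^{-1/2})$.

Give $|\nu;n\rangle$ the weight $\sum_{k\ge2}(k-1)\nu_k$, and let $\Pi_w$ project on the weights $\ge w$. Only the operators $W_k$ and $W_k^\dagger$ change the weight. They change it by one and do not depend on $N$.

For $w\ge1$ we have $X\le M-2$ on the range of $\Pi_w$. Hence $\Pi_w(\lambda_d-Q)\Pi_w\ge g\sqrt N$ there for large $N$. The eigenvalue equation gives

$$\Pi_w(\lambda_d-Q)\Pi_w\psi=\Pi_wQ(1-\Pi_w)\psi,$$

and the right side is $O(\|\Pi_{w-1}\psi\|)$. By induction,

$$\|\Pi_w\psi\|=O(N^{-w/2}).\tag{14}$$

We need the case $w=1$ more precisely. Put $b_\pm=(a_1\pm b)/\sqrt2$, so that $a_1b=(b_+^2-b_-^2)/2$. Then $W_1\varphi_+$ has the squared norm $M(M-1)/4$ and satisfies $XW_1\varphi_+=(M-2)W_1\varphi_+$. The same equation now gives

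$$\Pi_1\psi=\frac{f(1)}{2\sqrt N}\,W_1\varphi_++O(N^{-1}).\tag{15}$$

There is also a lower bound. For $1\le k\le M$, let $e_k$ be the basis vector with one photon in the mode $k$ and all the other optical photons in the mode $0$. The component $\psi(e_1)$ has a positive limit. By non-negativity,

$$(\lambda_d-\varepsilon_{k+1})\,\psi(e_{k+1})\ge gf(k)\sqrt{M-k}\;\psi(e_k).$$

Therefore, with some $c>0$,

$$\psi(e_k)\ge c\,N^{-(k-1)/2}\qquad\text{if } f(1),\dots,f(k-1)>0 .\tag{16}$$

*Step 4. Comparison with the harmonic modulator.* Let $\hat\psi$ and $\hat\lambda=M(\omega+\Gamma)/2$ be the leading eigenvector and eigenvalue of the harmonic modulator with the same $g$ and $\omega$. Step 3 applies to $\hat\psi$ as well, and $\langle\hat\psi|\psi\rangle\to1$.

Put $\delta f_k=f(k)-\sqrt{k+1}$ and $\delta\varepsilon_k=\varepsilon_k-k\omega$. Subtracting the two eigenvalue equations gives the exact identity

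$$(\lambda_d-\hat\lambda)\langle\hat\psi|\psi\rangle=g\sum_{k=1}^{M-1}\delta f_k\,\langle\hat\psi|W_k+W_k^\dagger|\psi\rangle+\sum_{k=2}^{M}\delta\varepsilon_k\,\langle\hat\psi|a_k^\dagger a_k|\psi\rangle .\tag{17}$$

By (14), the coefficient of $\delta f_k$ is $O(N^{-(2k-1)/2})$ and that of $\delta\varepsilon_k$ is $O(N^{-(k-1)})$. These orders decrease strictly along the list

$$\delta f_1,\ \delta\varepsilon_2,\ \delta f_2,\ \delta\varepsilon_3,\ \dots,\ \delta f_{M-1},\ \delta\varepsilon_M .\tag{18}$$

Substituting (15) in (17), we find

$$\lambda_d-\hat\lambda=\frac{M(M-1)\,g\,(f(1)^2-2)}{8\sqrt N}+O(N^{-1}).$$

On the other hand, (13) gives $\lambda_d-\hat\lambda=M(\kappa-\omega^2)/(8g\sqrt N)+O(N^{-3/2})$. Hence

$$\kappa-\omega^2=(M-1)\,g^2\,(f(1)^2-2).$$

This holds for two different $M$, so $\kappa=\omega^2$. By (13), the left side of (17) then vanishes for all large $N$.

Suppose that the list (18) has a nonzero member, and take the first one. The overlaps which precede it are harmonic, hence positive. Its coefficient in (17) is a sum of non-negative terms. For $\delta f_k$ one of these terms is $\sqrt{M-k}\,\hat\psi(e_{k+1})\psi(e_k)$, and for $\delta\varepsilon_k$ one is $\hat\psi(e_k)\psi(e_k)$. By (16), the coefficient attains the order stated above. It therefore dominates all later terms, and the right side of (17) cannot vanish.

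This contradiction shows that the modulator is harmonic up to the mode $M$, for every $M$ with $p_M>0$. ∎

**Corollary.** *A modulator is harmonic if and only if, for every $N$, there is a positive time at which the $N$-photon evolution operator is a product of an optical and a microwave unitary operator.*

One direction is (8). For the other, note that $N$ photons in the mode $0$ with an empty microwave form an eigenvector of $H$. The optical factor must therefore preserve this optical state. So a revival occurs for a coherent microwave, and Theorem 1 applies with $n_{\max}=\infty$.

One microwave photon number would not suffice in Theorem 1. The sector $M=1$ has two levels and always revives. If $\varepsilon_1=\varepsilon_2=0$, the sector $M=2$ has the spectrum $0,0,\pm\lambda$ for any $f(1)$.

The single value $N=1$ would not suffice either. An example, modelled on the Dunkl oscillator [15], is

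$$g^2f(k)^2=\eta^2\big(k+2+(-1)^k\big),\qquad \varepsilon_k=\eta\big((-1)^k-1\big),\qquad\eta>0 .$$

In the one-photon sector $M$, the matrix $Q/\eta+1$ is similar to the operator

$$h(t)\mapsto(1-t^2)h'(t)+Mt\,h(t)+\frac{h(t)-h(-t)}{t}+h(-t)$$

on polynomials of degree at most $M$. On the multiples of $1-t^2$ it acts as the operator for $M-2$. On the pair of values $h(\pm1)$ it is triangular, with the diagonal $\pm(M+1)$. For $M=0$ it equals $1$. All eigenvalues are therefore integers, and one photon revives at $T=2\pi/\eta$, although (5) fails.

The next two statements allow any carrier $S$.

**Theorem 2.** *Let $K<\infty$, and fix $N$, $S$ and $T>0$. Only $O(\sqrt{n_0})$ of the microwave Fock states with $n\le n_0$ give a revival at the time $T$. In particular, a coherent or thermal microwave with $\bar n>0$ never gives a revival.*

*Proof.* For $n\ge NK$, the sector $M=NS+n$ can be identified with the whole optical $N$-photon space. There $Q=\sqrt n\,R(n^{-1/2})$, where

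$$R(s)=s\sum_k\varepsilon_ka_k^\dagger a_k+g\Big[A^+\sqrt{1+s^2(NS-A_0)}+\text{h.c.}\Big].$$

This Hermitian matrix is analytic near $s=0$. By Rellich's theorem [16], its eigenvalues $\theta_i(s)$ and orthonormal eigenvectors can be chosen analytic.

In the input state, $R(0)=g(A^++A^-)$ has zero mean and positive variance. So there are two eigenvalues with $\theta_1(0)>\theta_2(0)$ which are visible at $s=0$, and hence for small $s$. A revival requires

$$\frac{T\sqrt n}{2\pi}\Big[\theta_1(n^{-1/2})-\theta_2(n^{-1/2})\Big]$$

to be an integer. For large $n$ this function is strictly increasing and of order $\sqrt n$. It takes each integer value at most once, which proves the count. ∎

Theorem 2 applies to the overlap function of [3]. Its revivals therefore cease to be exact once the coherent microwave is quantized, although the loss can be small for a strong field.

**Theorem 3.** *Let $N=1$, let $S$ be arbitrary, and let the microwave be coherent with $\bar n>0$. Revivals occur for uncountably many values of $\tilde\Omega$ if and only if the modulator is harmonic.*

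*Proof.* Sufficiency follows from (8). For necessity, Theorem 2 gives $K=\infty$.

In a sector $M\ge\max(S,2)$, the matrix $Q$ is tridiagonal. Its diagonal is $\varepsilon_k$, and its squared off-diagonal elements are $w_k=g^2f(k)^2(M-k)>0$ for $0\le k<M$. The eigenvalues $\lambda_0,\dots,\lambda_M$ are simple, so they and the eigenvectors are analytic for all real $\tilde\Omega$. Put $w_{-1}=w_M=0$. For large $\tilde\Omega$,

$$\lambda_k=-k\tilde\Omega+(\omega_k-\omega_0)+\frac{w_k-w_{k-1}}{\tilde\Omega}+O(\tilde\Omega^{-2}).$$

In the same limit, the component of each eigenvector on the mode $S$ is, to leading order, a nonzero product of couplings divided by energy differences. By analyticity, all eigenvalues are visible outside a discrete set of $\tilde\Omega$.

The ratio $(\lambda_k-\lambda_0)/(\lambda_1-\lambda_0)$ is therefore rational on an uncountable set. It takes one value uncountably often, so it is constant, and by the expansion it equals $k$.

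Consequently both $\omega_k$ and $w_k-w_{k-1}$ are affine in $k$. So $w_k$ is a quadratic polynomial which vanishes at $k=-1$ and $k=M$. It is proportional to $(k+1)(M-k)$, which gives $f(k)^2=k+1$ for $k<M$. Since $M$ is arbitrarily large, (5) follows. ∎

The same argument applies to a classical microwave with finite $K$, if we take $w_k\propto f(k)^2$ and $M=K$. It gives equidistant modes and $f(k)^2\propto(k+1)(K-k)$. So the choice made in [3] is the only semiclassical finite-mode one which revives at every detuning.

## 6. Results and conclusion

We now compare the harmonic modulator with the unrestricted model. Let the microwave be coherent with $\bar n>0$, and let $S\ge1$. Put

$$\gamma=g\sqrt{S\bar n},\qquad \mu=2\sqrt{Sz\bar n}=\frac{4\gamma}{\Gamma}\Big|\sin\frac{\Gamma T}2\Big| .$$

Up to sign, this is (1) with $\omega$ replaced by $\Gamma$.

By (9), the state of one photon is $D(\alpha)\sigma D(\alpha)^\dagger$, where $|\alpha|^2=z\bar n$ and $\sigma$ is the state obtained with an empty microwave. The characteristic function of $\sigma$ is (10) with $n=0$. It is radial, so $\sigma$ is diagonal in the mode number $l$. Expanding it to the order $\tau^2$ gives the mean $S(1-z)$ and the variance

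$$v=Sz(1-z)+S(S+1)(N-1)\,y\,\big[2x+(N-2)y\big].\tag{19}$$

From (9) we have $|du/dT|=(2g^2N/\Gamma)\,|\sin(\Gamma T/2)|\le g^2NT$. Hence $y\le g^4T^4/4$. Also $z\le g^2T^2$, and the bracket in (19) is at most $2$. Therefore

$$1-\langle S|\sigma|S\rangle\le\big\langle(l-S)^2\big\rangle=v+S^2z^2\le Sz+NS^2g^4T^4=\frac{\mu^2}{4\bar n}+\frac{N(\gamma T)^4}{\bar n^2}.$$

This bounds the total variation distance between $P_k$ and $|\langle k|D(\alpha)|S\rangle|^2$.

The latter distribution is produced by $e^{-i|\alpha|V}$ with $V=c+c^\dagger$. Extend $V$ by zero to negative $k$, and let $V_0$ be the uniform hopping operator with amplitude $\sqrt S$. On the bond between $S+\Delta$ and $S+\Delta+1$, the two operators differ by at most $|\Delta+1|/\sqrt S$.

The vector $e^{-isV_0}|S\rangle$ has the components $(-i)^\Delta J_\Delta(\zeta)$, with $\zeta=2s\sqrt S$. Since $\sum_\Delta\Delta^2J_\Delta(\zeta)^2=\zeta^2/2$, we obtain

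$$\big\|(V-V_0)\,e^{-isV_0}|S\rangle\big\|\le\frac{1+\sqrt2\,\zeta}{\sqrt S}.$$

Duhamel's formula, integrated over $0\le\zeta\le\mu$, shows that the two evolved vectors differ in norm by at most $(\mu+\mu^2)/(2S)$. This norm bounds the total variation distance of their distributions. With $P_k=0$ for $k<0$, we arrive at

$$\frac12\sum_{\Delta\in\mathbb Z}\big|P_{S+\Delta}-J_\Delta(\mu)^2\big|\ \le\ \frac{\mu+\mu^2}{2S}+\frac{\mu^2}{4\bar n}+\frac{N(\gamma T)^4}{\bar n^2}.\tag{20}$$

The three terms come from the varying overlap, from the vacuum noise of the microwave, and from the back-action of the light. The limit obtained in [3] concerns individual sidebands and a classical microwave, and it gives no error estimate. The bound (20) covers the whole spectrum at finite $S$, $\bar n$ and $N$, and it holds for every detuning.

For fixed $\gamma T$ and large $S$ and $\bar n$, the Bessel law thus survives as long as $N\ll\bar n^2$. The optical photons may greatly outnumber the microwave photons.

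At $N\sim\bar n^2$ the width of the spectrum changes. The exact variance of $P_k$ is $v+z\bar n\,[2S(1-z)+1]$. Take $\omega=0$ and fixed $\gamma T$, and let $\bar n\to\infty$, $S/\bar n\to\infty$ and $N/\bar n^2\to\beta$. Then $x\to1$ and $y\sim g^4T^4/4$. By (19) the variance tends to

$$\frac{\mu^2}{2}+\frac{\beta\mu^4}{32},$$

whereas the Bessel law has the variance $\mu^2/2$.

To summarize, the harmonic modulator has the exact sideband spectrum (11) with all fields quantized. It contains the restricted model as a sector and the unrestricted model as a limit. Among ladders with a lowest mode, it is the only one which disentangles from the microwave at every photon number, and no finite ladder revives exactly in a coherent field. As in [3], losses and non-resonant terms are neglected. The overlap function (5) is a design condition, and its realization in a particular resonator is not studied here.
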